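\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
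\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Dilated Kronecker coefficients]{Dilated Kronecker coefficients:\\ residue formulas, periods and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypotheses from the residue formula of Baldoni, Vergne and Walter for branching multiplicities.
The new formula computes the dilated Kronecker coefficient of three Young diagrams with $n$ rows of $\ell$ bits each in time $n^{O(n)}\ell^{1+o(1)}$.
We determine exactly which periods occur in the quasi-polynomials that describe the Kronecker function, for any numbers of rows and of diagrams.
Finally, we show that replacing $n^{O(n)}$ by $n^{o(n)}$ would solve the permuted kernel problem in time $n^{o(n)}$, and that replacing it by $2^{O(n)}$ would solve the subset sum problem in subexponential time.
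\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix positive integers $n_1,\dots,n_s$, which we call a \emph{format}, and let the group $U(n_1)\times\dots\times U(n_s)$ act on $\CH=\C^{n_1}\otimes\dots\otimes\C^{n_s}$.
The \emph{Kronecker coefficients} are the multiplicities in
\[
\Sym(\CH)=\bigoplus_{\nu_1,\dots,\nu_s} g(\nu_1,\dots,\nu_s)\,V_{\nu_1}\otimes\dots\otimes V_{\nu_s}.
\]
Here $\nu_j$ runs over the Young diagrams with at most $n_j$ rows, and only tuples of diagrams of equal size contribute.
By a theorem of Meinrenken and Sjamaar~\cite{MS}, the function $g$ is piecewise quasi-polynomial.
In particular, the \emph{dilated Kronecker coefficient} $k\mapsto g(k\nu_1,\dots,k\nu_s)$ is a quasi-polynomial for $k\geq1$.
We study how to compute it when the number of rows is allowed to grow.

The Cauchy formula identifies $g$ with a branching multiplicity $m_{G,K}(\lambda,\mu)$ for $G=U(M)$, $M=n_2\cdots n_s$, and $K=SU(n_2)\times\dots\times SU(n_s)$.
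The main result of Baldoni, Vergne and Walter~\cite[Theorem~4.16]{BVW} expresses branching multiplicities by iterated residues on the closure of a tope, that is, of an open cell of a certain hyperplane arrangement.
It has two hypotheses: the relevant part of the branching cone must be solid, and the tope must meet it.
To select such a tope, their algorithm needs an interior point of the cone, obtained from known inequalities or by random sampling.
The formula contains a sum over a finite group $\Gamma_K/q\Gamma_K$.
The running time is not estimated in terms of the number of rows, and the set of periods is left open in \cite[Section~3.2]{BVW}.

\medskip

Our first result, Theorem~\ref{thm:branch}, removes both hypotheses.
It applies to every homomorphism $K\to G$, to highest weights of any singularity, and to cells of any dimension.
The formula holds on the cell of the given point, and on its closure whenever the cell meets the branching cone.
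Nothing has to be known about that cone.
Instead of deforming the point once, we expand the numerator of the character and deform each term in the direction of its own shift.

This gives a deterministic algorithm for the dilated Kronecker coefficient, and for the local formula in all the variables, with running time
\begin{equation}\label{eq:time}
M^{O(n_1+\dots+n_s)}\,\ell^{1+o(1)}
\end{equation}
when the row lengths have $\ell$ bits (Theorem~\ref{thm:algo}).
For three diagrams with at most $n$ rows, this is $n^{O(n)}\ell^{1+o(1)}$.
Polynomial time for a fixed format is due to Christandl, Doran and Walter~\cite{CDW}, and the explicit worst-case bound of Pak and Panova~\cite{PP} for one coefficient is $(n\ell)^{O(n^3\log n)}$.
A bound $n^{O(n)}\ell^{O(1)}$ can also be extracted by combining the formula of~\cite{CDW} with the counting algorithms of Gribanov and Zolotykh~\cite{GZ}, although we have not seen this stated.
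Our other two results concern how far such a bound can be improved.

The second result determines the periods (Theorem~\ref{thm:periods}).
\emph{The periods of the quasi-polynomials that describe $g$ are exactly the orders of the elements of the groups $\Lambda/\Z\sigma$, where $\Lambda$ is the lattice generated by the weights of $\CH$ and $\sigma$ is a basis consisting of weights.}
These are the periods that can arise in counting contingency tables of the same format, so none of them is lost in the alternating sum over the Weyl group.
For the format $(n,n,n)$, every integer up to $2^{(n-1)/2}$ is a period and no period exceeds $6^n$.
The least common period of the dilated coefficients is doubly exponential in $n$, and so the integer $q$ of~\cite{BVW} is at least doubly exponential.
Exponential growth of a related kind was found by Derksen and Makam~\cite{DM} for degrees of generating invariants.

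The third result is a pair of lower bounds (Theorem~\ref{thm:hard}).
Suppose that single Kronecker coefficients of format $(n,n,n)$ can be computed in time $2^{\phi(n)}\ell^{O(1)}$.
\emph{If $\phi(n)=o(n\log n)$, then the permuted kernel problem of length $n$ can be solved in time $2^{o(n\log n)}$.
If $\phi(n)=o(n\sqrt{\log n})$, then the subset sum problem with $N$ numbers can be solved in time $2^{o(N)}$.}
The permuted kernel problem is the basis of Shamir's identification scheme~\cite{Sha}, and we know of no such algorithm for it (see~\cite{SBC} for attacks).
For subset sum, the best bound known to us is $O(2^{0.49998N})$~\cite{Ye}.
Earlier hardness results~\cite{BI,IMW,LP} do not distinguish between $2^{O(n)}$ and $n^{O(n)}$.
We do not use the exponential time hypothesis, since refutations of it were announced in October 2026 (see~\cite{OAI,KP}).

Two points remain open.
The exponent $n\log n$ is shown to be optimal only relative to the permuted kernel problem; relative to subset sum there is a gap of $\sqrt{\log n}$ in the exponent.
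Also, we realize every period on some cone, but only for prime periods do we prove that they divide the minimal period along a single ray.

\subsection{Examples}

\begin{example}[Qubits]
Let $n_1=\dots=n_s=2$.
The weights of $\CH$ are the vertices of a cube, and by symmetry we may assume that a basis $\sigma$ contains a given vertex.
Hence the periods are the orders of the elements of $\Z^s/A\Z^s$, where $A$ runs over the non-singular $s\times s$ matrices with entries $0$ and $1$.
The largest determinant is $3$ for $s=4$ and $5$ for $s=5$.
The $j\times j$ matrix with zeros on the diagonal and ones elsewhere has cokernel $\Z/(j-1)\Z$.
So the sets of periods are $\{1,2,3\}$ for four qubits and $\{1,2,3,4,5\}$ for five qubits.
These are the sets that appear as upper bounds in \cite[Example~3.11]{BVW}.
\end{example}

\begin{example}
By Corollary~\ref{cor:cube}, the addition chains $1,2,3$ and $1,2,4$ account for the periods $3$ and $4$ observed in~\cite{BVW} for three rows.
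The chain $1,2,4,\dots,2^{16},2^{16}+1$ shows that there are three diagrams with at most $18$ rows whose dilated Kronecker coefficient has minimal period divisible by the prime $65537$.
\end{example}

\subsection{Outline of the article}

Section~\ref{sec:setup} states the theorems of Szenes--Vergne and Meinrenken--Sjamaar in the form that we need.
The branching formula is proved in Section~\ref{sec:branch}, and the periods are determined in Section~\ref{sec:periods}.
Section~\ref{sec:lower}, which can be read independently, contains the lower bounds.
The algorithm and its analysis are in Appendix~\ref{app:algo}.

\section{Partition functions and branching cones: the setup}\label{sec:setup}

\subsection{Quasi-polynomial functions}

A quasi-polynomial on a lattice $L$ is a finite sum $\sum_\gamma\gamma^\xi P_\gamma(\xi)$, where the $\gamma$ are characters of $L$ of finite order and the $P_\gamma$ are polynomials.
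This expression is unique.
We say that $\gamma$ \emph{occurs} if $P_\gamma\neq0$.
The orders of the characters that occur form the \emph{set of periods}, and their least common multiple is the \emph{minimal period}.
Restricting to the cosets of a sublattice gives two uniqueness principles.
\begin{enumerate}
\item[(U1)] Quasi-polynomials on $\Z$ that agree for all large $k$ are equal.
\item[(U2)] Quasi-polynomials on $L$ that agree at the lattice points of a non-empty open cone are equal.
\end{enumerate}

\subsection{Cells, vertices and iterated residues}

Let $\Psi=[\psi_1,\dots,\psi_N]$ be a list of vectors in an open half-space of a real vector space $E$ of dimension $r$, generating a lattice $L$ of rank $r$.
The partition function $\CP_\Psi(\xi)$ counts the ways of writing $\xi$ as a non-negative integer combination of $\Psi$.

A hyperplane spanned by elements of $\Psi$ is \emph{admissible}.
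A \emph{cell} is a maximal set on which the linear form defining each admissible hyperplane has a constant sign, $+$, $0$ or $-$.
The open cells are the \emph{topes}.
A tope is either contained in $\Cone(\Psi)$ or disjoint from it.

For a character $\gamma$ of $L$, let $\Psi_\gamma$ be the sublist of those $\psi$ with $\gamma^\psi=1$.
We call $\gamma$ a \emph{vertex} if $\Psi_\gamma$ spans $E$.
Thus the vertices are the characters of the groups $L/\Z\sigma$, where $\sigma\subseteq\Psi$ is a basis of $E$.
The order of $L/\Z\sigma$ is $|\det\sigma|$.

A basis $\sigma=[\psi_{i_1},\dots,\psi_{i_r}]$ in $\Psi_\gamma$, with $i_1<\dots<i_r$, is an \emph{Orlik--Solomon basis} of $\Psi_\gamma$ if, for every $l$, no $\psi_j\in\Psi_\gamma$ with $j<i_l$ lies in the span of $\psi_{i_l},\dots,\psi_{i_r}$.
Using the coordinates $z_l=\la\psi_{i_l},z\ra$ on $E^*_\C$, define the polynomial
\begin{equation}\label{eq:res}
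R_{\gamma,\sigma}(\xi)=\frac1{|\det\sigma|}\Res_{z_1=0}\cdots\Res_{z_r=0}
\frac{e^{\la\xi,z\ra}}{\prod_{\psi\in\Psi}(1-\gamma^{-\psi}e^{-\la\psi,z\ra})}.
\end{equation}
For a tope $\fa$ and $\xi\in L$, put
\begin{equation}\label{eq:pa}
p_\fa(\xi)=\sum_{\gamma}\sum_{\sigma}\gamma^\xi R_{\gamma,\sigma}(\xi).
\end{equation}
Here $\gamma$ runs over the vertices, and $\sigma$ over the Orlik--Solomon bases of $\Psi_\gamma$ such that $\fa\subseteq\Cone(\sigma)$.
In particular, $p_\fa=0$ for a tope outside $\Cone(\Psi)$.
We extend $p_\fa$ by zero outside $L$, so that it is a quasi-polynomial on every lattice of $E$ that contains $L$.

\begin{theorem}[Szenes--Vergne \cite{SV}; see {\cite[Theorem~3.17, Lemma~4.12]{BVW}}]\label{thm:SV}
If $\fa$ is a tope contained in $\Cone(\Psi)$, then $\CP_\Psi=p_\fa$ on $\overline\fa$.
\end{theorem}

Fix $\delta\in\Cone(\Psi)$ on no admissible hyperplane.
For $\xi,\eta\in E$, let $\fa(\xi,\eta)$ be the tope that contains $\xi+\varepsilon\eta+\varepsilon^2\delta$ for all small $\varepsilon>0$.

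\begin{lemma}\label{lem:shift}
The tope $\fa(\xi,\eta)$ depends only on $\eta$ and on the cell of $\xi$.
For all large integers $k$,
\[
\CP_\Psi(k\xi+\eta)=p_{\fa(\xi,\eta)}(k\xi+\eta).
\]
\end{lemma}

\begin{proof}
If a linear form $X$ defines an admissible hyperplane, then its sign on $\fa(\xi,\eta)$ is the first non-zero sign among those of $X(\xi)$, $X(\eta)$, $X(\delta)$.
This proves the first claim.
It also shows that, for large $k$, the point $\zeta=k\xi+\eta$ satisfies $\zeta+\varepsilon\delta\in\fa(\xi,\eta)$ for all small $\varepsilon>0$.
If $\zeta\in\Cone(\Psi)$, then the tope lies in $\Cone(\Psi)$ and Theorem~\ref{thm:SV} applies.
Otherwise the tope lies outside $\Cone(\Psi)$, and both sides vanish.
\end{proof}

\subsection{Branching cones}

Let $K\to G$ be a homomorphism of compact connected Lie groups, with $K$ non-trivial.
Choose maximal tori $T_K\to T_G$, with Lie algebras $\ft_\fk$ and $\ft_\fg$, and write $\overline\xi$ for the restriction of $\xi\in i\ft_\fg^*$ to $\ft_\fk$.
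Choose $Y\in i\ft_\fk\setminus\{0\}$ on which no non-zero restricted root of $\fg$ vanishes.
Take a positive system $\Delta_\fg^+$ whose non-zero restrictions are positive on $Y$, and any positive system $\Delta_\fk^+$.
Let $D\subseteq i\ft_\fg^*\oplus i\ft_\fk^*$ be the closed cone of dominant pairs.
For a pair of weights $(\lambda,\mu)\in D$, let $m_{G,K}(\lambda,\mu)$ be the multiplicity of $V^K_\mu$ in $V^G_\lambda$.

\begin{theorem}[Meinrenken--Sjamaar \cite{MS}]\label{thm:MS}
The branching cone $C_{G,K}\subseteq D$, outside which $m_{G,K}$ vanishes, is a finite union of closed rational polyhedral cones $\fc_a$, on each of which $m_{G,K}$ is given by a quasi-polynomial.
\end{theorem}

In \cite[Theorem~4.1]{BVW} this is stated for a subgroup $K$ such that $\fk$ contains no non-zero ideal of $\fg$.
To obtain the general case, let $K$ act faithfully on some $\C^n$ with a non-zero fixed vector, apply that statement to $K\subset G\times U(n)$, and take the trivial representation of $U(n)$.

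\section{Branching rules on arbitrary cells}\label{sec:branch}

Let $\Sigma$ be any set of simple roots of $\fg$.
It generates a set $\Delta_\Sigma^+$ of positive roots and a subgroup $\CW_\Sigma$ of the Weyl group $\CW_\fg$.
In this section, $w$ runs over fixed representatives of $\CW_\fg/\CW_\Sigma$, its sign is $\epsilon(w)$, and $\rho$ is half the sum of $\Delta_\fg^+$.
Let $E_\Sigma$ be the space of pairs $(\lambda,\mu)\in i\ft_\fg^*\oplus i\ft_\fk^*$ with $\lambda$ orthogonal to $\Sigma$.

Take the list of non-zero restrictions of $\Delta_\fg^+$.
If it does not span $E=i\ft_\fk^*$, append a list $\Psi'$ of weights, positive on $Y$, so that it does.
Call the resulting list $\Psi$.

Let $\Delta_0^+$ be the set of positive roots that restrict to zero, and let $d_0=|\Delta_0^+|$.
As in~\cite{Heck,BVW}, these roots are handled by a limit.
Choose a regular element $Y_1\in i\ft_\fg$ and define a linear map by
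\[
\CR(e^\xi)=\frac{\la\xi,Y_1\ra^{d_0}}{d_0!\prod_{\alpha\in\Delta_0^+}\la\alpha,Y_1\ra}\,e^{\overline\xi}.
\]
Up to a constant, $\CR$ differentiates $d_0$ times along $Y_1$ and then restricts to $T_K$.
Hence $\CR\bigl(h\prod_{\alpha\in\Delta_0^+}(1-e^{-\alpha})\bigr)=h|_{T_K}$ for every trigonometric polynomial $h$.

Define $c_{w,\eta}(\lambda)$ by the expansion
\begin{multline}\label{eq:c}
\prod_{\beta\in\Delta_\fk^+\sqcup\Psi'}(1-e^{-\beta})\cdot
\CR\Bigl(\epsilon(w)\,e^{w(\lambda+\rho)-\rho}\prod_{\alpha\in\Delta_\Sigma^+}(1-e^{-w\alpha})\Bigr)\\
=\sum_\eta c_{w,\eta}(\lambda)\,e^{\overline{w\lambda}+\eta}.
\end{multline}
The weights $\eta$ lie in a finite set that does not depend on $\lambda$, and each $c_{w,\eta}$ is a polynomial in $\lambda$.

\begin{lemma}\label{lem:kostant}
For every pair of dominant weights $(\lambda,\mu)\in E_\Sigma$,
\[
m_{G,K}(\lambda,\mu)=\sum_{w,\eta}c_{w,\eta}(\lambda)\,\CP_\Psi(\overline{w\lambda}-\mu+\eta).
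\]
\end{lemma}

\begin{proof}
The group $\CW_\Sigma$ fixes $\lambda$.
Summing the Weyl character formula over each coset, and using the denominator formula for $\Delta_\Sigma^+$, we obtain
\[
\chi_\lambda\prod_{\alpha\in\Delta_\fg^+}(1-e^{-\alpha})=\sum_w\epsilon(w)\,e^{w(\lambda+\rho)-\rho}\prod_{\alpha\in\Delta_\Sigma^+}(1-e^{-w\alpha}).
\]
After applying $\CR$, this shows that the sum of \eqref{eq:c} over $w$ is
\[
\chi_\lambda|_{T_K}\prod_{\beta\in\Delta_\fk^+}(1-e^{-\beta})\prod_{\psi\in\Psi}(1-e^{-\psi}).
\]
Multiply by $\sum_\xi\CP_\Psi(\xi)e^{-\xi}$, which cancels the last product, and take the coefficient of $e^\mu$.
\end{proof}

\begin{definition}\label{def:pF}
Two points $(\lambda,\mu)$ and $(\lambda',\mu')$ of $E_\Sigma$ lie in the same \emph{$\Sigma$-cell} if, for every $w$, the vectors $\overline{w\lambda}-\mu$ and $\overline{w\lambda'}-\mu'$ lie in the same cell of $\Psi$.
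For a $\Sigma$-cell $F$, choose $(\lambda^0,\mu^0)\in F$ and put
\[
p_F(\lambda,\mu)=\sum_{w,\eta}c_{w,\eta}(\lambda)\;p_{\fa(\overline{w\lambda^0}-\mu^0,\,\eta)}(\overline{w\lambda}-\mu+\eta).
\]
\end{definition}

By \eqref{eq:pa}, this is a sum of iterated residues and a quasi-polynomial.
By Lemma~\ref{lem:shift}, it does not depend on the choice of $(\lambda^0,\mu^0)$.
The set $F$ is a convex cone, defined by rational equations and strict inequalities.

\begin{theorem}\label{thm:branch}
Let $K\to G$ and $\Sigma$ be arbitrary, and let $F$ be any $\Sigma$-cell.
\begin{enumerate}
\item[(i)] We have $m_{G,K}=p_F$ at every pair of weights in $F\cap D$.
\item[(ii)] If $F$ meets $C_{G,K}$, then $\overline F\cap D\subseteq C_{G,K}$, and $m_{G,K}=p_F$ at every pair of weights in $\overline F\cap D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $x\in F\cap D$ be a pair of weights.
By Lemmas~\ref{lem:shift} and~\ref{lem:kostant}, $m_{G,K}(kx)=p_F(kx)$ for all large $k$.
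By Theorem~\ref{thm:MS}, the left side is a quasi-polynomial for $k\geq1$.
So (U1) gives equality at $k=1$.

(ii) Put $F^+=F\cap D$, and let $U$ be its linear span.
The set $F^+$ meets some $\fc_a$, and since both are rational they share a lattice point $x$.
The function $m_{G,K}(kx)$ is a quasi-polynomial for $k\geq0$ and equals $1$ at $k=0$.
So it is non-zero for some $k>0$, and by (i) the restriction of $p_F$ to $U$ is not zero.

Suppose that $F^+\not\subseteq C_{G,K}$.
Since $C_{G,K}$ is closed and $F^+$ is convex, the difference contains an open cone of $U$.
There $p_F=m_{G,K}=0$, which contradicts (U2).
Hence the closure of $F^+$ lies in $C_{G,K}$.
This closure is $\overline F\cap D$, because $y+\varepsilon x\in F^+$ for all $y\in\overline F\cap D$ and $\varepsilon>0$.

It follows that $\overline F\cap D$ is covered by those of the closed cones $\fc_a\cap\overline F\cap D$ that have interior in $U$.
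On each of them, $m_{G,K}$ is a quasi-polynomial that agrees with $p_F$ on an open cone of $U$.
We conclude by (U2).
\end{proof}

When $\Psi'$ is empty, the open $\Sigma$-cells are the topes of~\cite{BVW}.
For such a cell the tope $\fa(\overline{w\lambda^0}-\mu^0,\eta)$ does not depend on $\eta$, and the theorem recovers the formula of \cite[Theorem~4.16]{BVW}.
When the cone is not solid, all open cells give zero and the smaller cells carry the whole answer.

\begin{example}
Let $G=K=SU(2)$ and identify weights with integers, so that $\Psi=[2]$.
Lemma~\ref{lem:kostant} reads
\[
m_{G,K}=\CP_\Psi(\lambda-\mu)-\CP_\Psi(\lambda-\mu-2)-\CP_\Psi(-\lambda-\mu-2)+\CP_\Psi(-\lambda-\mu-4).
\]
On the cell $\lambda=\mu>0$, the first term is assigned the positive tope and the others the negative one, so $p_F=1$.
On the two neighbouring open cells, $p_F=0$.
Thus no open cell gives the right value on the diagonal, and the condition in (ii) cannot be dropped.
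\end{example}

\section{Periods of Kronecker coefficients}\label{sec:periods}

Fix a format.
Let $\Phi$ be the list of weights $(e_{i_1},\dots,e_{i_s})$ of $\CH$.
It generates the lattice $\Lambda$ of tuples in $\Z^{n_1}\oplus\dots\oplus\Z^{n_s}$ whose components have equal coordinate sums, and $\CP_\Phi$ counts contingency tables with given margins.
In this section, the Weyl group $\CW$, the roots $\alpha$ and the half-sum $\rho$ are those of $U(n_1)\times\dots\times U(n_s)$.
Topes, vertices and the functions $p_\fa$ refer to $\Phi$.
The Weyl character formula gives (see \cite{CDW} or \cite[Lemma~3.13]{BVW})
\begin{equation}\label{eq:abelian}
g(\nu)=\sum_{w\in\CW}\epsilon(w)\,\CP_\Phi(\nu+\rho-w\rho).
\end{equation}

\begin{definition}
Let $\fc$ be a relatively open rational polyhedral cone whose points in $\Lambda$ are tuples of Young diagrams.
Suppose that $g$ agrees on $\fc$ with a quasi-polynomial on $\Lambda\cap\operatorname{span}\fc$.
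The periods of all quasi-polynomials obtained in this way are the \emph{periods of the format}.
\end{definition}

Rays are allowed, so this definition covers the dilated coefficients.
A period of a format is also a period of every larger format, since diagrams may have rows of length zero.

\begin{theorem}\label{thm:periods}
\begin{enumerate}
\item[(i)] The periods of a format are exactly the orders of the vertices of $\Phi$.
Equivalently, they are the orders of the elements of the groups $\Lambda/\Z\sigma$, for bases $\sigma\subseteq\Phi$.
\item[(ii)] If a prime $p$ is a period of the format, then $p$ divides the minimal period of some dilated Kronecker coefficient of that format.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $g$ is a quasi-polynomial on $\fc$.
Shrink $\fc$, keeping its dimension, so that it lies in one cell of $\Phi$.
By \eqref{eq:abelian}, Lemma~\ref{lem:shift} and (U1), there are topes $\fa_w$ such that
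\[
g(\nu)=\sum_w\epsilon(w)\,p_{\fa_w}(\nu+\rho-w\rho)\qquad\text{on }\fc.
\]
By (U2), every character that occurs is the restriction of a vertex, so its order divides the order of that vertex.
Powers of vertices are vertices.
Hence every period is the order of a vertex.

Conversely, let $\gamma$ be a vertex of order $d$.
Suppose that $\gamma^\alpha=1$ for a root $\alpha=e_i-e_{i'}$ of one factor.
Adding the coordinates $i$ and $i'$ maps $\Lambda$ onto the lattice of a smaller format, with kernel $\Z\alpha$, and maps weights onto weights.
So $\gamma$ descends to a vertex of order $d$ for the smaller format.
By induction, we may assume that $\gamma^\alpha\neq1$ for all roots $\alpha$.

Choose a basis $\sigma\subseteq\Phi_\gamma$ and a tope $\fa\subseteq\Cone(\sigma)$, and put
\[
f_\fa(\nu)=\sum_w\epsilon(w)\,p_\fa(\nu+\rho-w\rho).
\]
We use difference operators, in the manner of~\cite{DPV}.
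Let $\nabla$ be the product, over $\varphi\in\Phi\setminus\sigma$, of the operators $h(\nu)\mapsto h(\nu)-h(\nu-\varphi)$.
Then $\nabla\CP_\Phi=\CP_\sigma$, and on $\Cone(\sigma)$ this is the indicator function of $\Z\sigma$.
Evaluate at large multiples of the lattice points of $\fa$.
Theorem~\ref{thm:SV}, (U1) and (U2) show that $\nabla p_\fa$ is the indicator function of $\Z\sigma$ on all of $\Lambda$.
By the Weyl denominator formula,
\[
\nabla f_\fa(\nu)=\frac1{|\det\sigma|}\sum_{\theta}\theta^\nu\prod_{\alpha>0}(1-\theta^\alpha),
\]
where $\theta$ runs over the characters of $\Lambda/\Z\sigma$.
The term $\theta=\gamma$ is non-zero.
A difference operator creates no new characters, so $\gamma$ occurs in $f_\fa$.

Choose $w\in\CW$ such that $w\fa$ meets the open Weyl chamber, and let $\fc$ be the intersection.
Since $\CP_\Phi$ is invariant under $\CW$, we have
\[
f_{w\fa}\bigl(w(\nu+\rho)-\rho\bigr)=\epsilon(w)f_\fa(\nu).
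\]
So $w\gamma$, which has order $d$, occurs in $f_{w\fa}$.
For $\nu\in\fc\cap\Lambda$, equation \eqref{eq:abelian} gives $g(k\nu)=f_{w\fa}(k\nu)$ for large $k$.
By Theorem~\ref{thm:MS} and (U1), this also holds for $k=1$.
Thus $d$ is a period.

(ii) Let $g(\nu)=\sum_\gamma\gamma^\nu P_\gamma(\nu)$ on $\fc$, where a character of order $p$ occurs.
Write the minimal period as $p^eb$ with $p\nmid b$, and choose $\kappa$ with $\kappa\equiv0\pmod{p^e}$ and $\kappa\equiv1\pmod b$.
For $\nu\in\fc\cap\Lambda$ we have
\[
g(k\nu)=\sum_\zeta\zeta^kQ_\zeta(k),\qquad Q_\zeta(k)=\sum_{\gamma:\,\gamma^\nu=\zeta}P_\gamma(k\nu).
\]
If the minimal period of this function of $k$ is prime to $p$, then $\zeta=\zeta^\kappa$ whenever $Q_\zeta\neq0$.
Taking $k=1$ then gives $g(\nu)=\sum_\gamma\gamma^{\kappa\nu}P_\gamma(\nu)$.
If this held for all $\nu$, then by (U2) only characters of order dividing $b$ would occur, a contradiction.
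\end{proof}

An \emph{addition chain} for $d$ is a sequence $1=a_1<\dots<a_m=d$ in which every term after the first is a sum of two earlier terms, possibly equal.

\begin{corollary}\label{cor:cube}
For the format $(n,n,n)$, every integer with an addition chain of at most $n$ terms is a period.
In particular, every $d\leq2^{(n-1)/2}$ is a period.
All periods are less than $6^n$.
The least common period of the dilated coefficients is $\exp(\exp(\Theta(n)))$.
\end{corollary}

\begin{proof}
Let $d\geq2$, and let $I\subseteq\Z/d\Z$ be the set of residues of the chain, so that $0,1\in I$.
It is enough to treat the format $(m,m,m)$, with each basis indexed by $I$.
The character that sends the weight $(i,j,k)$ to $\exp(2\pi\sqrt{-1}\,(i+j-k)/d)$ has order $d$.

To see that it is a vertex, let $(i,j,k)\mapsto x_i+y_j-z_k$ be a real linear form on $\Lambda$ that vanishes whenever $i+j=k$.
We may normalize it by $x_0=y_0=0$.
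The triples $(i,0,i)$ and $(0,i,i)$ give $x=y=z$.
Following the chain gives $x_{a_l}=a_lx_1$ for every $l$.
The last term gives $0=dx_1$, so the form is zero.

Binary expansion provides a chain with at most $1+2\log_2d$ terms.
For the upper bound, identify $\Lambda$ with $\Z^{3n-2}$ by deleting one coordinate from each of the last two factors.
Every weight has norm at most $\sqrt3$, so Hadamard's inequality gives $|\det\sigma|\leq3^{(3n-2)/2}<6^n$.

By Theorem~\ref{thm:periods}, the common period divides $(6^n)!$ and is divisible by every prime up to $2^{(n-1)/2}$.
Chebyshev's estimate gives the last claim.
\end{proof}

\begin{remark}
The integer $q$ in the algorithm of~\cite{BVW} is a period of every output.
So the loop over $\Gamma_K/q\Gamma_K$ in that algorithm is at least doubly exponential in $n$.
Formula~\eqref{eq:pa} avoids this by listing the vertices one basis at a time.
\end{remark}

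\section{Lower bounds}\label{sec:lower}

We first recover signed counts of permutations from Kronecker coefficients.
We then use them to solve linear systems in which each unknown carries about $\log n$ bits.
Packing many bits into one unknown is a familiar source of bounds of the form $n^{\Omega(n)}$; see~\cite{LMS,KPW}.
Throughout this section, $I$ denotes the length of the input.

\subsection{Alternants}

A pair $(\CB,\CC)$ of finite sets of integers is \emph{constructible} if it arises from $(\{0\},\{0,1\})$ by a sequence of steps of the following two kinds.
Either a new element $b+c$, with $b\in\CB$ and $c\in\CC$, is added to $\CB$, or an element $b\in\CB$ that is not yet in $\CC$ is added to $\CC$.

\begin{proposition}\label{prop:alt}
Let a constructible pair be given with its construction, and put $p=|\CB|$, $q=|\CC|$, $M=pq$.
Let $a_1,\dots,a_m$ be distinct elements of $\CB+\CC$, and let $l_1,\dots,l_m,T$ be integers.
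Put
\[
Z=\sum\Bigl\{\epsilon(w):\ w\in\mathfrak S_m,\ \sum_kl_ka_{w(k)}=T\Bigr\}.
\]
Then $|Z|$ can be computed in time $M^{O(p+q)}I^{O(1)}$ from $M^{O(p+q)}$ Kronecker coefficients of format $(M,p,q)$, whose row lengths have $(MI)^{O(1)}$ bits.
\end{proposition}

\begin{proof}
By adding a constant to all $l_k$ and adjusting $T$, we may assume that $l_k\geq0$.
We may also assume that the $l_k$ are distinct, since otherwise $Z=0$.

Let $e_b$ ($b\in\CB$) and $f_c$ ($c\in\CC$) be the standard basis of $\Z^\CB\oplus\Z^\CC$.
Give the position $(b,c)$ the weight $\varpi(b,c)=e_b+f_c$, and define a linear form by $\omega(e_b)=b$, $\omega(f_c)=c$.
Let $L_0$ be the lattice of vectors in $\ker\omega$ whose $e$-coordinates and whose $f$-coordinates both sum to zero.

To the two kinds of steps attach, respectively, the vectors
\[
\varpi(b+c,0)-\varpi(b,c)\qquad\text{and}\qquad\varpi(0,b)-\varpi(b,0).
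\]
This gives $\psi_1,\dots,\psi_h\in L_0$, where $h=p+q-3$.
Each has entries in $\{0,\pm1\}$, has coefficient $1$ at the new basis vector, and otherwise involves only older ones.
No non-zero vector of $L_0$ is supported on $e_0,f_0,f_1$.
Elimination therefore shows that the $\psi_i$ form a basis of $L_0$, and that the coordinates of $\xi\in L_0$ in this basis are at most $2^h\|\xi\|_\infty$ in absolute value.

Number the weights $\varpi_1,\dots,\varpi_M$ so that $\omega(\varpi_k)=a_k$ for $k\leq m$.
Put
\begin{gather*}
\xi=\Bigl(\sum_{k\leq m}l_k\Bigr)\varpi(0,0)+T(f_1-f_0),\qquad R_0=|T|+2\sum_{k\leq m}l_k,\\
R=2^hR_0,\qquad H=R_0+hR+2,
\end{gather*}
and let $l_k=H^k$ for $m<k\leq M$.
Consider the Laurent polynomial
\[
\Theta=\det\bigl(x^{l_k\varpi_j}\bigr)_{j,k=1}^M\cdot\prod_{i=1}^h\sum_{|u_i|\leq R}x^{u_i\psi_i}.
\]
We claim that $Z$ is the coefficient of $x^\eta$ in $\Theta$, where $\eta=\xi+\sum_{k>m}l_k\varpi_k$.
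The term indexed by $w\in\mathfrak S_M$ and $(u_i)$ contributes exactly when
\[
\sum_{k>m}H^k(\varpi_{w(k)}-\varpi_k)=\xi-\sum_{k\leq m}l_k\varpi_{w(k)}-\sum_iu_i\psi_i.
\]
The entries on the left are divisible by $H$, and those on the right are less than $H$ in absolute value.
So both sides vanish.
The differences on the left have entries in $\{0,\pm1\}$, so $w(k)=k$ for all $k>m$.
For $w\in\mathfrak S_m$, the vector $\xi-\sum_{k\leq m}l_k\varpi_{w(k)}$ lies in $L_0$ exactly when $\sum_{k\leq m}l_ka_{w(k)}=T$.
It then has a unique expansion $\sum u_i\psi_i$, and $|u_i|\leq R$.
This proves the claim.

On the other hand, the determinant equals $\pm V\cdot s_\lambda(x^{\varpi_1},\dots,x^{\varpi_M})$.
Here $s_\lambda$ is the Schur polynomial with shifted exponents $l_1,\dots,l_M$, and $V=\prod_{j<j'}(x^{\varpi_j}-x^{\varpi_{j'}})$.
The pairs of positions in column $0$ and in row $0$ contribute to $V$ a monomial times $V_K$, the product of the Vandermonde determinants in the $x^{e_b}$ and in the $x^{f_c}$.
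The $\psi_i$ come from distinct pairs of positions that share neither a row nor a column.
Hence $V=U\cdot V_K\prod_i(1-x^{\psi_i})$, where $U$ is an explicit product of binomials and a monomial, of degree at most $M^2$ in each of the $p+q$ variables.
Therefore
\[
\Theta=\pm U\prod_{i=1}^h\bigl(x^{-R\psi_i}-x^{(R+1)\psi_i}\bigr)\cdot V_K\,s_\lambda(x^{\varpi_1},\dots,x^{\varpi_M}).
\]
The factor in front of $V_K$ has $M^{O(p+q)}$ terms and can be expanded in the stated time.
Finally, $s_\lambda(x^{\varpi_1},\dots,x^{\varpi_M})=\sum_{\mu,\nu}g(\lambda,\mu,\nu)\,s_\mu(x^{e_b})\,s_\nu(x^{f_c})$.
So every coefficient of $V_Ks_\lambda$ is either zero or, up to a known sign, a Kronecker coefficient of format $(M,p,q)$.
\end{proof}

\subsection{Restricted linear systems}

\begin{definition}
A \emph{restricted system of order $n$} is a system of linear equations with integer coefficients in at most $n$ unknowns $y_v$.
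Each unknown has a type $t(v)$ and must lie in a given non-empty set of integers $S_{t(v)}$.
We require that $\sum_t|S_t|\leq n^{1/4}$ and that $S_t\subseteq[0,2^{n^{1/4}})$.
\end{definition}

\begin{proposition}\label{prop:system}
The solvability of a restricted system of order $n$ can be decided in time $2^{O(\sqrt n\log n)}I^{O(1)}$ from $2^{O(\sqrt n\log n)}$ Kronecker coefficients.
Their diagrams have $O(n)$, $O(\sqrt n)$ and $O(\sqrt n)$ rows, of $(nI)^{O(1)}$ bits each.
\end{proposition}

\begin{proof}
We may assume that there are exactly $n$ unknowns.
Put $h=\sum_t|S_t|$.
There are at most $(n+1)^h$ possibilities for the multiset of pairs $(t(v),y_v)$, and we treat each in turn.
List the chosen multiset lexicographically as $(t_u,s_u)$, $0\leq u<n$.
Put $Q=2^{\lceil n^{1/4}\rceil+2}$ and
\[
a_{u,i}=i\,s_u+Q(u+in),\qquad 0\leq u<n,\quad 0\leq i\leq3.
\]
These $4n$ numbers increase strictly with $u+in$.
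Call their set $\CA$.

Consider the bijective assignments of $\CA$ to $4n$ new unknowns $X_{v,i}$ that satisfy the following equations:
\begin{enumerate}
\item[(a)] $\sum_{t(v)=t}X_{v,i}=\sum_{t_u=t}a_{u,i}$, for all $i$ and $t$;
\item[(b)] $X_{v,0}-2X_{v,1}+X_{v,2}=0$ and $X_{v,1}-2X_{v,2}+X_{v,3}=0$, for all $v$;
\item[(c)] the original equations, with $X_{v,1}-X_{v,0}-Qn$ in place of $y_v$.
\end{enumerate}
Take the equations (a) in the lexicographic order of $(i,t)$.
Each right side is the smallest sum that the numbers not yet used can give.
Hence $X_{v,i}=a_{u_i(v),i}$, where each $u_i$ is a bijection that preserves types.

The first equation in (b) becomes $Q(u_0-2u_1+u_2)=2(s_{u_1}-s_{u_2})$.
The right side is less than $Q$ in absolute value, so $u_0+u_2=2u_1$.
Since the $u_i$ are bijections onto the same set,
\[
\sum_v(u_0-u_2)^2=\sum_v(2u_0^2+2u_2^2-4u_1^2)=0.
\]
Thus $u_0=u_1=u_2$, and the second equation in (b) gives $u_3=u_0$.
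Conversely, every type-preserving bijection $u$ gives a solution $X_{v,i}=a_{u(v),i}$ of (a) and (b).

Any two of these assignments differ by four copies of one permutation, so they have the same sign.
Also, (c) says that $y_v=s_{u(v)}$ solves the original system.
Combine (a)--(c) into one equation by multiplying them by successive powers of an integer larger than all possible discrepancies.
The signed count $Z$ for this equation is non-zero exactly when the system has a solution with the chosen multiset.

It remains to find a constructible pair with $\CA\subseteq\CB+\CC$.
The set $\CA$ is a disjoint union of at most $4h$ arithmetic progressions with difference $Q$.
It lies in $[0,2^b)$, where $b=\lceil\log_2(4Qn)\rceil=O(n^{1/4})$.
Put $\kappa=\lceil\sqrt n\rceil$ and proceed as follows, skipping elements that are already present.
\begin{enumerate}
\item[1.] Add $1,2,4,\dots,2^{b-1}$ to both sets. These include $Q$.
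\item[2.] Add $2Q,3Q,\dots,\kappa Q$ to both sets.
\item[3.] Add the first term of each progression to $\CB$. By binary expansion, this takes at most $b$ steps for each.
\item[4.] Using $\kappa Q\in\CC$, add every $\kappa$-th term of each progression to $\CB$.
\end{enumerate}
Then $\CA\subseteq\CB+\CC$, while $|\CC|\leq1+b+\kappa$ and $|\CB|\leq1+b+\kappa+4hb+4n/\kappa$.
Both are $O(\sqrt n)$, and Proposition~\ref{prop:alt} completes the proof.
\end{proof}

\subsection{Permuted kernels and subset sums}

An instance of the \emph{permuted kernel problem} of length $n$ consists of a modulus $P$, a matrix $A$ with $n$ columns and at most $n$ rows, and a vector $v$ of length $n$, all with entries in $[0,P)$.
The question is whether some rearrangement $u$ of $v$ satisfies $Au\equiv0\pmod P$.
The \emph{subset sum problem} asks whether some subfamily of $N$ given non-negative integers has a given sum $T$.
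Reduction modulo a random prime reduces it, in the standard way, to the case of numbers with $O(N)$ bits.

\begin{theorem}\label{thm:hard}
Let $\phi$ be non-decreasing.
Suppose that Kronecker coefficients of format $(n,n,n)$, with row lengths of $\ell$ bits, can be computed in time $2^{\phi(n)}\ell^{O(1)}$.
\begin{enumerate}
\item[(i)] The permuted kernel problem of length $n$ with $P\leq n^{O(1)}$ can be solved in time $2^{\phi(O(n))+O(\sqrt n\log n)}$.
\item[(ii)] The subset sum problem for $N$ numbers of $O(N)$ bits can be solved in time $2^{\phi(O(N/\sqrt{\log N}))+O(\sqrt N\log N)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:system}, it is enough to construct in polynomial time equivalent restricted systems, of order $O(n)$ and $O(N/\sqrt{\log N})$ respectively.
We may assume that $n$ and $N$ are large.

(i) Put $t=\lceil n^{1/10}\rceil$.
An unknown in a range $[0,n^{O(1)})$ will be represented by $O(1)$ unknown digits in $[0,t)$.
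Extend $v$ to length $t^{10}=O(n)$ by entries equal to $P$, and index it by $\{0,\dots,t-1\}^{10}$.
By Bene\v s's theorem~\cite{Ben}, every permutation of this cube is a product of $19$ permutations, of which the $i$-th changes only the coordinate $\min(i,20-i)$.

Introduce $20$ arrays of unknowns.
The first must equal $v$.
Each of the others must arise from its predecessor by rearranging the entries on each line in the prescribed direction.
In the last array $u$, require that the added positions hold $P$, and that the first $n$ entries satisfy $\sum_jA_{ej}u_j=Pz_e$ with unknowns $0\leq z_e<nP$.

It remains to express that one line of $t$ entries is a rearrangement of another.
Introduce unknowns $\tau_0,\dots,\tau_{t-1}\in[0,t)$.
For each digit position, with digits $d_j$ on the first line and $d'_j$ on the second, impose
\[
\sum_{j<t}2^{jt+d_j}=\sum_{j<t}2^{\tau_jt+d'_j}.
\]
The left side has exactly $t$ ones in binary, so the exponents on the two sides are the same up to order.
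Thus these equations say that $\tau$ is a permutation and that $d'_j=d_{\tau_j}$ in every digit position.

To make them linear, replace each power $2^i$, where $i\in[0,t^2)$ is an affine form in the unknowns, by an unknown $f\in\{2^j:0\leq j<t^2\}$.
Add the equation $i+t^2f=f'$, with an unknown $f'\in\{j+t^22^j:0\leq j<t^2\}$.
This forces $f=2^i$.
The system has $O(n)$ unknowns, and it uses three sets, each of at most $t^2$ numbers with $O(t^2)$ bits.
So it is a restricted system of order $O(n)$.

(ii) Put $b=\lceil\log_2N\rceil$, $\kappa=\lceil\sqrt b\,\rceil$, $t=2^{\lceil b/5\rceil}$ and $B=t^{10}\geq N2^b$.
After padding with zeros, index the given numbers as $h_{k,\alpha}$, with $1\leq k\leq\lceil N/\kappa\rceil$ and $0\leq\alpha<\kappa$.
Let $h_{k,\alpha,e}$ be their digits in base $2^b$, so that $e$ takes $O(N/b)$ values.
Encode a subfamily by unknowns
\[
y_k\in\Bigl\{\sum_{\alpha<\kappa}x_{k,\alpha}B^\alpha:\ x_{k,\alpha}\in\{0,1\}\Bigr\},
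\]
and put $H_{k,e}=\sum_\alpha h_{k,\alpha,e}B^{\kappa-1-\alpha}$.

Expand $\sum_kH_{k,e}y_k$ as a polynomial in $B$.
Each coefficient is a sum of at most $N$ non-zero digits, so it is less than $B$.
The coefficient of $B^{\kappa-1}$ is $\sum_{k,\alpha}h_{k,\alpha,e}x_{k,\alpha}$.
The instance is therefore equivalent to the system
\[
\sum_kH_{k,e}y_k=\sum_{j=0}^{2\kappa-2}B^jz_{e,j}\quad\text{for all }e,\qquad\sum_e2^{be}z_{e,\kappa-1}=T,
\]
where each $z_{e,j}\in[0,B)$ is represented by ten unknown digits in $[0,t)$.
There are $O(N/\kappa+\kappa N/b)=O(N/\sqrt{\log N})$ unknowns.
The two sets used have $2^\kappa$ and $t=O(N^{1/5})$ elements, with $O(\kappa\log N)$ bits.
So this is a restricted system of order $O(N/\sqrt{\log N})$.
\end{proof}

\appendix

\section{The algorithm and its running time}\label{app:algo}

Let $\nu^0=(\nu^0_1,\dots,\nu^0_s)$ be diagrams of equal size, with row lengths below $2^\ell$.
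As in \cite[Remark~A.2]{BVW}, we may assume that $s\geq3$ and $M\geq n_1\geq\dots\geq n_s\geq2$, where $M=n_2\cdots n_s$.
Take $G=U(M)$ and $K=SU(n_2)\times\dots\times SU(n_s)$.
Let $\lambda$ be $\nu_1$ extended by zeros, let $\mu=(\nu_2,\dots,\nu_s)$, and let $\Sigma$ consist of the last $\max(M-n_1-1,0)$ simple roots.
By the Cauchy formula, $g(\nu)=m_{G,K}(\lambda,\mu)$.

No root restricts to zero, so $\CR$ is plain restriction and the $c_{w,\eta}$ are integers.
The list $\Psi$ has fewer than $M^2$ elements and generates the root lattice $L$ of $K$, of rank $r=\sum_{j\geq2}(n_j-1)<M$.
All the vectors $\overline{w\lambda}-\mu$ and $\eta$ lie in $L$.
Identify $L$ with $\Z^r$ by deleting one coordinate from each factor.
Each $\psi\in\Psi$ then has at most $2s-2$ non-zero entries, all equal to $\pm1$.
By Hadamard's inequality,
\[
|\det\sigma|\leq\Delta:=\lfloor(2s-2)^{r/2}\rfloor\leq M^r
\]
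for every basis $\sigma\subseteq\Psi$.
We take $\delta=\sum_j(\Delta+1)^j\sigma^0_j$, for a fixed basis $\sigma^0\subseteq\Psi$.
It lies on no admissible hyperplane, because such a hyperplane is defined by a determinant whose values on the $\sigma^0_j$ are integers of absolute value at most $\Delta$, not all zero.

\medskip
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item[1.] For each basis $\sigma\subseteq\Psi$, list the characters $\gamma$ of $L/\Z\sigma$. Keep the pairs $(\gamma,\sigma)$ such that $\sigma$ is an Orlik--Solomon basis of $\Psi_\gamma$.
\item[2.] For each such pair, compute the polynomial $R_{\gamma,\sigma}$ of \eqref{eq:res}.
\item[3.] For each $w\in\CW_\fg/\CW_\Sigma$, expand \eqref{eq:c}.
\item[4.] For each $w$, $\eta$ and $(\gamma,\sigma)$, write $\overline{w\lambda^0}-\mu^0$, $\eta$ and $\delta$ in the basis $\sigma$. If in every coordinate the first non-zero one of these three numbers is positive, output the term $c_{w,\eta}\,\gamma^\xi R_{\gamma,\sigma}(\xi)$, where $\xi=\overline{w\lambda}-\mu+\eta$.
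\item[5.] Substitute $\nu=k\nu^0$, and collect the terms according to the order $d$ of~$\gamma$.
\end{enumerate}

\begin{theorem}\label{thm:algo}
The algorithm is deterministic and takes $M^{O(n_1+\dots+n_s)}\ell^{1+o(1)}$ bit operations.
The sum of the terms in step~4 equals $g$ on the $\Sigma$-cell of $\nu^0$.
It also equals $g$ on the closure of that cell, unless the dilated coefficient of $\nu^0$ is zero.
Step~5 gives
\[
g(k\nu^0)=\sum_{d\leq\Delta}P_d(k)\qquad(k\geq1),
\]
where $P_d$ is given on each residue class modulo $d$ by an explicit polynomial with rational coefficients.
\end{theorem}

\begin{proof}
The test in step~4 says that $\fa(\overline{w\lambda^0}-\mu^0,\eta)\subseteq\Cone(\sigma)$.
So the terms add up to $p_F$, and correctness follows from Theorem~\ref{thm:branch}.
The Galois group of $\Q(e^{2\pi i/d})$ permutes the terms with $\gamma$ of order $d$, so $P_d$ is rational.

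Step~1 examines at most $M^{2r}\Delta$ pairs, each in time $M^{O(1)}$ by Smith normal form and linear algebra.

In step~2, substitute $z_j=u_1\cdots u_j$.
Up to the factor $|\det\sigma|^{-1}$, the iterated residue becomes the constant term in $u$ of $z_1\cdots z_r$ times the function in \eqref{eq:res}.
Each form $\la\psi,z\ra$ becomes a square-free monomial times an invertible polynomial.
So all poles have order less than $M^2$ in each $u_j$, and we may compute modulo $u_1^{M^2},\dots,u_r^{M^2}$, with at most $M^{2r}$ coefficients.
After removing the poles and the factor $e^{\la\xi,z\ra}=\sum_a\xi^az^a/a!$, we have a product of $O(M^2)$ series.
Up to a rational constant, each is obtained by substituting a polynomial in $u$ into
\[
\frac1{1+t},\qquad\frac t{1-e^{-t}},\qquad\text{or}\qquad\frac1{1-\zeta e^{-t}}\quad(\zeta^d=1,\ \zeta\neq1),
\]
truncated in degree $rM^2$.
The constants and the coefficients of these polynomials are ratios of integers bounded by $\Delta$.
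Moreover, $d/(1-\zeta)=-\sum_{j<d}j\zeta^j$.
So we can compute with rational combinations of the $d$-th roots of unity, $d\leq\Delta$, whose numerators and common denominator have $M^{O(1)}$ bits.
The whole step takes time $M^{O(r)}$.

In step~3 there are at most $M^{n_1}$ cosets.
For each, we multiply $O(M^2)$ binomials in $r$ variables, with exponents $O(M^2)$.
This takes time $M^{O(r)}$ and gives $M^{O(r)}$ terms.

Steps~4 and~5 therefore handle $M^{O(n_1+r)}$ terms, and only these steps read $\nu^0$.
All the $R_{\gamma,\sigma}$ have degree less than $M^2$ and a common denominator of $M^{O(r)}$ bits that does not depend on $\nu^0$.
So the two steps take $M^{O(n_1+r)}$ arithmetic operations on integers of $M^{O(r)}\ell$ bits.
With fast multiplication, this gives \eqref{eq:time}.
\end{proof}

\begin{remark}
The cell itself is described by the signs of $M^{O(n_1+r)}$ linear forms at $\nu^0$, which are found within the same time.
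If an interior point of the branching cone is available, the algorithm can be applied to the deformed point of \cite[Appendix~A]{BVW}, after clearing denominators.
It then returns the formula on a tope.
\end{remark}

\end{document}
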